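\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{Stable Vacua for Runaway Quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that at finite string scale the runaway of supersymmetry breaking fractional branes at del Pezzo singularities ends in a stable, calculable vacuum. The mechanism is the Green-Schwarz coupling of the gaugino condensate to the dynamical Fayet-Iliopoulos parameter. No flux, stringy instanton or additional flavor is needed for it. We obtain the vacuum and its scalar spectrum in closed form for a family of quivers which includes the $dP_1$ quiver with any number of fractional branes. When the other moduli are fixed in a supersymmetric AdS vacuum, we determine the gravitino mass at which supersymmetric vacua appear and the one at which the non-supersymmetric minimum is lost.
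\end{abstract}

\section{Introduction}

Fractional branes at the cone over $dP_1$ were proposed as a source of dynamical supersymmetry breaking in \cite{BHOP,FHSU,BBC}. Their gauge theory has no supersymmetric ground state, but its potential decreases to zero along a baryonic direction \cite{IS}. The $U(1)$ whose D-term could lift this direction is anomalous. Its Fayet-Iliopoulos (FI) parameter is a closed string field, which follows the baryon as it grows. Stable or metastable vacua have since been obtained by changing the theory, with massive flavors \cite{FU}, superpotential deformations \cite{ABCC}, or different singularities and orientifold projections \cite{AV,Octagon}.

The proposals which keep the original quiver look for a separate potential for the closed string moduli. It was stressed in \cite{FKMS} that a finite mass for the anomalous gauge bosons changes the problem qualitatively. That paper computed the axion charges and proposed that the D-terms lift the runaway once D3-instantons have fixed the K\"ahler moduli. In \cite{DDF} the moduli are fixed by IIA fluxes, for a class of $dP_6$, $dP_7$ and $dP_8$ embeddings subject to conditions on their cohomology and periods. The open string vacuum is not determined there. The coupled system was studied for one fractional brane in \cite{Sinha}. Its IIA examples are expanded at small baryon expectation value and leave out the $U(1)$ D-terms and the Freed-Witten constraint, and for its IIB model it is noted that the minimum may lie outside the calculable region.

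In this paper we show that no separate potential for the FI modulus is needed. Gauge invariance makes the strong coupling scale depend on this modulus, with a sign such that the gaugino condensate grows exponentially along the runaway direction. The result is a supersymmetry breaking minimum at
\be\label{eq:main}
\xi=f^2\left(\sqrt{N_c/N_f}-1\right).
\ee
Here $\xi$ is the FI parameter, $f$ is the decay constant of the Green-Schwarz axion, and $N_c,N_f$ are the numbers of colors and flavors of the condensing node. At weak 't~Hooft coupling this point is parametrically close to the quiver locus, and all corrections are small.

The ingredients are known. Gaugino condensation with an anomalous $U(1)$, and the importance of the F-term of the Green-Schwarz field, go back to \cite{BD,AHDM}. Condensates depending on twisted moduli were used for moduli stabilization in \cite{AS,HK}. It was also remarked in \cite{IS} that a minimum would require an inhomogeneous K\"ahler potential. What is new here is the vacuum itself, with its spectrum, its global stability in the effective theory, and its exact dependence on the background curvature.

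Section two derives the effective theory and its range of validity. The derivation uses neither the degree of the del Pezzo surface, nor the rank of its embedding, nor exact periods. In section three we find the vacua, first in flat space and then in an AdS flux background. A flux background turns out to work against supersymmetry breaking, and restores supersymmetry when the gravitino mass exceeds an explicit threshold.

Section four contains examples, an extension to general three node quivers, and the application to the threefolds of \cite{DDF}. We find that their large flux IIA vacua are too strongly curved to support this vacuum, while a IIB stabilization with small flux superpotential can support it. We work throughout in the four dimensional effective theory. We do not exhibit flux quanta realizing the required gravitino mass.

\section{Runaway Quivers and Closed String Moduli}

\subsection{Fractional Branes and Three Node Quivers}

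Fix integers $1\leq b<c$ and $M\geq1$, and consider the gauge group
\be
U(N_c)\times U(N_f)\times U(M),\qquad N_c=cM,\quad N_f=bM .
\ee
The chiral fields are an $N_c\times N_f$ matrix $Q$, $b$ matrices $\widetilde Q_i$ of size $M\times N_c$, and $c$ matrices $L_\alpha$ of size $N_f\times M$. The nonabelian anomalies cancel. The superpotential is
\be
W_{\rm tree}=\sum_{i,\alpha}h_{i\alpha}\,\tr\,(QL_\alpha\widetilde Q_i),
\ee
where $h$ has rank $b$. The case $(b,c)=(2,3)$ is the $dP_1$ quiver, which can also be engineered on higher del Pezzo surfaces \cite{DFKS}. The case $(b,c)=(1,2)$ occurs at $dP_2$ \cite{FHSU}. We place no regular D3-branes at the singularity, since these have mesonic runaways of their own \cite{AC}.

After a unitary rotation of the $L_\alpha$ we may assume $h_{i\alpha}=0$ for $\alpha>b$, and regard $h$ as an invertible $b\times b$ matrix. We collect the fields into
\[
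L=(L_1,\ldots,L_b),\qquad L'=(L_{b+1},\ldots,L_c),
\]
so that $L$ is an $N_f\times N_f$ matrix. When $L$ is invertible all $SU(N_c)$ quarks are massive. Gaugino condensation at the scale $\Lambda_L$ of the remaining Yang-Mills theory gives \cite{ADS,IS}
\be\label{eq:Wlow}
W=N_c\Lambda_L^3=N_c\left((\det h)^M\Lambda^{3N_c-N_f}\det L\right)^{1/N_c}.
\ee
This is homogeneous in $L$ of degree
\[
\nu=N_f/N_c<1 .
\]
Along $L=v{\bf 1}$ the field theory potential therefore falls as $v^{2\nu-2}$, which is the runaway.

\subsection{Coupling to the Fayet-Iliopoulos Moduli}

The closed string chiral fields are of two kinds. The fields $t^i$ have axions which shift under the three $U(1)$ factors \cite{DSW,DM}, and the fields $\Phi$ are neutral. A flux superpotential is gauge invariant and can depend only on $\Phi$. This is the four dimensional form of the Freed-Witten condition \cite{VZ}. We impose the following conditions on the compactification.

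\begin{itemize}
\item[$(i)$] The background is a nonsingular point of the quiver locus. In particular the gauge couplings are finite, and the metric for the $t^i$ is finite and positive.
\item[$(ii)$] The neutral moduli are fixed in a supersymmetric vacuum with gravitino mass $m\geq0$, and are not displaced appreciably by the quiver. We return to this condition in section 4.3.
\item[$(iii)$] The 't~Hooft coupling $\lambda=g^2N_c/8\pi^2$ of $SU(N_c)$ at the string scale is small, the other couplings are of the same order, and \eqref{eq:Wlow} is the dominant nonperturbative effect in the quiver.
\end{itemize}

The K\"ahler potential depends on $t^i+\bar t^i$, and its first derivatives are the FI terms. We put the origin where these vanish. A loop induced FI term only moves the origin, which redefines $\Lambda$. To quadratic order,
\be
K_{\rm closed}=\tfrac12k_{ij}(t^i+\bar t^i)(t^j+\bar t^j),\qquad k>0 .
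\ee
The gauge kinetic function of $SU(N_c)$ is linear in the moduli. Hence $\Lambda^{3N_c-N_f}$ is multiplied by $e^{-\ell}$, for a real linear form $\ell$ in the $t^i$.

Under a $U(1)^3$ transformation with parameter $\epsilon$ we have $t^i\to t^i+i\delta^i(\epsilon)$, and the map $\delta$ is onto by the definition of the $t^i$. The fields $L$ and $L'$ acquire a common phase $e^{iq(\epsilon)}$. Green-Schwarz cancellation of the mixed anomaly with $SU(N_c)$ is the statement that $e^{-\ell}\det L$ is invariant,
\be\label{eq:GS}
\ell(\delta(\epsilon))=N_f\,q(\epsilon).
\ee

Set $t=\ell/N_f$, and complete it to a coordinate system by fields $t^\perp$ orthogonal to it in the metric $k$. By \eqref{eq:GS}, the generators which shift only $t^\perp$ do not act on $L$ or $L'$. Their D-terms set $\mathrm{Re}\,t^\perp=0$, and their gauge bosons eat $\mathrm{Im}\,t^\perp$. Generators which shift no axion do not act on $L$ or $L'$ either. This leaves a single $U(1)$, acting by
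\[
(L,L')\to e^{i\epsilon}(L,L'),\qquad t\to t+i\epsilon,
\]
and the theory reduces to
\be\label{eq:model}
\begin{aligned}
K&=|L|^2+|L'|^2+\tfrac12f^2(t+\bar t)^2,\\
W&=N_c\left((\det h)^M\Lambda^{3N_c-N_f}\det L\right)^{1/N_c}e^{-\nu t},
\end{aligned}
\ee
where $|L|^2=\tr\,L^\dagger L$. Note that the metric $k$ has entered only through the number $f$.

The D-term equation of the remaining $U(1)$ is
\be\label{eq:D}
|L|^2+|L'|^2=f^2y,\qquad y\equiv-(t+\bar t).
\ee
Thus $\xi=f^2y$ adjusts to any value of $L$, as in \cite{IS}. However,
\be\label{eq:growth}
|e^{-\nu t}|^2=e^{\nu y}
\ee
grows as it does so. The sign in this exponent is fixed by \eqref{eq:GS} and does not depend on the model.

\subsection{The Weak Coupling Regime}

The minimum will be found at $y$ of order one, so we have to check that \eqref{eq:model} is reliable there. Let $g_s$ be the IIB string coupling and $M_s$ the string scale. The gauge couplings are $8\pi^2/g_a^2=2\pi Z_a/g_s$, where $Z_a$ are the central charges of the fractional branes in D3-brane units. In particular $\lambda\sim g_sM$.

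At sphere level the K\"ahler potential of the local moduli is $M_s^2/g_s^2$ times a function of the central charges, which is smooth by $(i)$. A displacement $y$ changes the central charges by $O(g_sN_fy)=O(\lambda y)$. It follows that $f\sim N_fM_s$, and that cubic and higher terms in $K_{\rm closed}$ are of relative order $\lambda y$.

The open string K\"ahler potential arises at disk level. For canonically normalized fields its expansion parameter is $g_sv^2/M_s^2$. Since $v^2=f^2y/N_f$ by \eqref{eq:D}, this is again of order $\lambda y$. Field theory loops are of order $\lambda$, up to logarithms. Therefore \eqref{eq:model} is the leading term for all $y\ll1/\lambda$.

For $y\sim1$ the quarks and the massive vector multiplets have masses of order $gv\sim\lambda^{1/2}M_s$. The light scalars will have masses of order
\be\label{eq:mu0}
\mu_0=N_f^{1-\nu/2}\,|\det h|^{1/c}\,|\Lambda|^{3-\nu}f^{\nu-2}.
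\ee
Up to powers of $\lambda$ and $M$, one has $\Lambda_L\sim M_se^{-1/(3\lambda)}$ and $\mu_0\sim M_se^{-1/\lambda}$, so that
\be\label{eq:hier}
\mu_0\ll\Lambda_L\ll gv\ll M_s .
\ee
This justifies using the supersymmetric result \eqref{eq:Wlow}, and treating all D-terms as constraints.

Finally, consider the last part of $(iii)$. The vacuum $L=v{\bf 1}$ leaves unbroken a diagonal $SU(M)$ with $b(c-b)$ adjoint fields from $L'$. Running its coupling from $gv$ down to $\mu_0$, we find that it is still weak provided that
\be\label{eq:residual}
\frac{b}{g_f^2}+\frac1{g_M^2}>\frac{3-b(c-b)}{c\,g^2},
\ee
where $g_f,g_M$ are the couplings of $U(N_f)$ and $U(M)$. If the nodes have equal couplings, \eqref{eq:residual} always holds. Stringy instantons on the fractional branes are then of order $e^{-N_c/\lambda}$, which is negligible next to $\mu_0/M_s$.

\section{Stabilization of the Runaway Direction}

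We first include the background superpotential. Write the K\"ahler potential and superpotential of the compactification as $M_P^2\widehat K(\Phi)+K$ and $M_P^2\widehat W(\Phi)+W$. At the supersymmetric point $D_\Phi\widehat W=0$ we choose the K\"ahler gauge $\widehat K=0$, $\widehat W=m$. The components of the inverse metric with a $\Phi$ index are $O(M_P^{-2})$. The supergravity potential at this point is therefore $-3m^2M_P^2+V+O(M_P^{-2})$, where
\be\label{eq:rigid}
V=K^{i\bar\jmath}\,(\partial_iW+m\,\partial_iK)\,\overline{(\partial_jW+m\,\partial_jK)}-3m(W+\overline W)-3m^2K .
\ee
This is the potential of rigid supersymmetry on $AdS_4$ of radius $1/m$ \cite{AJKL,FS}. The indices run over $L$, $L'$ and $t$.

It is convenient to introduce
\be
\frac{\nu W}{f^2}=p\,e^{i\theta},\qquad x=\frac{N_f}{f^2}\,|\det L|^{2/N_f},\qquad u=1+y .
\ee
Then \eqref{eq:model} and \eqref{eq:mu0} give
\be
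p=\mu_0\,x^{\nu/2}e^{\nu y/2}.
\ee
The derivatives entering \eqref{eq:rigid} are
\[
\partial_LW=\frac{W}{N_c}(L^{-1})^T,\qquad \partial_tW=-\nu W,\qquad \partial_tK=-f^2y .
\]
On the locus \eqref{eq:D} we also have $K=f^2(y+y^2/2)$. Substituting, we obtain
\be\label{eq:V}
\frac V{f^2}=p^2\left(1+\frac{f^2}{N_f^2}\,\tr\,(L^\dagger L)^{-1}\right)-\frac2\nu\,mp\,(3-\nu u)\cos\theta-m^2\left(2y+\frac{y^2}2\right).
\ee
Note that the last term, which is the only one present in the absence of the condensate, decreases with $y$. A flux superpotential by itself does not hold the system on the quiver locus.

To state the results, define
\be
\mu(y)=\mu_0\,y^{\nu/2-1}e^{\nu y/2},\qquad R(y)=\frac{\nu u^2-1}{u+1}.
\ee
Let $z_c$ be the largest root of
\be\label{eq:zc}
(z-2)(z^2-1)=2(1-\nu),
\ee
which lies between $2$ and $3$, and set
\be\label{eq:thresholds}
m_s=\mu\!\left(\frac2\nu-1\right),\qquad m_c=(R\mu)\!\left(\frac{z_c}\nu-1\right),\qquad \kappa=1+\sqrt{\frac2{1-\nu}}\,.
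\ee
We claim that the potential \eqref{eq:V} has the following properties on the D-flat locus.

\begin{itemize}
\item[$(a)$] For $m=0$ it has a global minimum, unique up to gauge transformations and the phase $\theta$, at
\be\label{eq:vac}
L=v{\bf 1},\qquad L'=0,\qquad y=y_*=\nu^{-1/2}-1 .
\ee
With $\mu_*=\mu(y_*)$, the vacuum energy and the scalar masses are
\be\label{eq:spectrum}
V_*=f^2\mu_*^2\left(\nu^{-1}-\nu^{-1/2}\right),\qquad m_y^2=4(\sqrt\nu-\nu)\mu_*^2,\qquad m_{L'}^2=(1-\sqrt\nu)\mu_*^2 .
\ee
The phase $\theta$ is a massless R-axion.
\item[$(b)$] For $m>0$ this vacuum continues to a non-supersymmetric critical point with $L=v{\bf 1}$, $L'=0$, $\theta=0$, and $y$ the unique solution of
\be\label{eq:branch}
R(y)\mu(y)=m .
\ee
All scalar masses squared, including that of $\theta$, are positive if and only if $m<m_c$. The point is the global minimum if $m<m_s/\kappa$. It violates the Breitenlohner-Freedman bound once $\nu u\geq21/4$.
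\item[$(c)$] Supersymmetric vacua exist if and only if $m\geq m_s$. Moreover $m_s<m_c$.
\end{itemize}

We begin by eliminating the matrix structure. The inequality of arithmetic and geometric means for the eigenvalues of $L^\dagger L$, together with \eqref{eq:D}, gives
\be\label{eq:AMGM}
\frac{f^2}{N_f^2}\,\tr\,(L^\dagger L)^{-1}\geq\frac1x,\qquad x\leq\frac{|L|^2}{f^2}\leq y .
\ee
The first two inequalities are saturated exactly when $L$ is a multiple of a unitary matrix, and the third exactly when $L'=0$. Hence $V\geq f^2U$, where
\be\label{eq:U}
U(x,y,\theta)=p^2\left(1+\frac1x\right)-\frac2\nu\,mp\,(3-\nu u)\cos\theta-m^2\left(2y+\frac{y^2}2\right),\qquad 0<x\leq y .
\ee
On the boundary $x=y$ we have $V=f^2U$. The corresponding configurations are gauge equivalent to $L=v{\bf 1}$, $L'=0$, and they satisfy the nonabelian D-term equations.

For $m=0$,
\be
U=\mu_0^2\,x^{\nu-1}(1+x)\,e^{\nu y}\ \geq\ \mu_0^2\,x^{\nu-1}(1+x)\,e^{\nu x},
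\ee
with equality only at $y=x$. The logarithmic derivative of the right hand side is
\[
\frac{\nu-1}x+\frac1{1+x}+\nu=\frac{\nu(1+x)^2-1}{x(1+x)} .
\]
It changes sign once, from negative to positive, at $x=y_*$. This proves \eqref{eq:vac} and \eqref{eq:main}, and gives $V_*=f^2\mu_*^2\,y_*(1+y_*)$ as claimed.

Next we locate the critical point for general $m$. On the boundary $x=y$ we have $p=y\mu(y)$ and $dp/dy=\nu u\mu/2$. The derivative of $U$ along the boundary is then
\[
\frac{dU}{dy}=(\nu u^2-1)\mu^2+(\nu u^2-u-2)\,m\mu\cos\theta-(u+1)m^2 .
\]
For real $W$ this factorizes,
\be\label{eq:factor}
\frac{dU}{dy}=(u+1)(\mu\pm m)(R\mu\mp m)\qquad\text{for}\quad\cos\theta=\pm1 .
\ee
At $\theta=0$ the critical points are therefore the solutions of \eqref{eq:branch}. The function $R\mu$ is negative for $y<y_*$ and vanishes at $y_*$. For $y>y_*$ we use $\nu<1$ in the form
\[
\frac{2\nu u}{\nu u^2-1}>\frac{2u}{u^2-1}=\frac1y+\frac1{u+1}
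\]
to obtain
\be\label{eq:mono}
\frac{d}{dy}\log(R\mu)=\frac{\nu u-2}{2y}+\frac{2\nu u}{\nu u^2-1}-\frac1{u+1}>\frac{\nu u}{2y}>0 .
\ee
So $R\mu$ increases from zero to infinity, and \eqref{eq:branch} has exactly one solution for each $m$. Supersymmetry is broken there, because $\partial_tW+m\partial_tK=-f^2(p+my)\neq0$.

The light scalars around this point are $y$, $\theta$ and $L'$, since the traceless part of $L$ is eaten. To normalize the first two we use the gauge invariant coordinate
\[
s=N_f^{-1}\log\det L-t .
\]
At $L'=0$ we have $s+\bar s=\log y+y$ and $\theta=\nu\,\mathrm{Im}\,s$, up to constants. The K\"ahler potential $f^2(y+y^2/2)$ then gives $K_{s\bar s}=f^2y/u$. Its expansion at small $y$ reproduces the quartic correction of \cite{AHDM,FKMS}, which is here summed to all orders. The kinetic terms are
\be
-f^2\left[\frac u{4y}(\partial y)^2+\frac y{\nu^2u}(\partial\theta)^2\right].
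\ee
There is no mixing between $y$ and $\theta$ at $\theta=0$. Writing $z=\nu u$, we find from \eqref{eq:U} and \eqref{eq:factor}
\be\label{eq:masses}
m_y^2=\frac{2y(u+1)}u\,(\mu+m)\,\frac{d(R\mu)}{dy},\qquad m_\theta^2=z(3-z)\,m\mu .
\ee

Now turn on a small $L'$ at fixed $x$. The $SU(N_f)$ D-terms split the eigenvalues of $L^\dagger L$ by $O(|L'|^2)$. This affects the first two inequalities in \eqref{eq:AMGM} only at order $|L'|^4$. To quadratic order, therefore, $V=f^2U$ with $y=x+|L'|^2/f^2$. Since $L'$ is canonically normalized to this order, $m_{L'}^2=\partial_yU$. At the critical point this equals $-\partial_xU$, so that
\be\label{eq:mLp}
m_{L'}^2=(1-z)\mu^2+(3-z)\,m\mu=\frac{\mu^2}{\nu(u+1)}\left[\,2(1-\nu)-(z-2)(z^2-1)\,\right],
\ee
where the second form uses $m=R\mu$. At $m=0$ we have $z=\sqrt\nu$, and \eqref{eq:masses} and \eqref{eq:mLp} reduce to \eqref{eq:spectrum}. This completes the proof of $(a)$.

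As $m$ increases from zero, $z$ increases from $\sqrt\nu$. By \eqref{eq:mono}, $m_y^2$ stays positive. The cubic in the square bracket of \eqref{eq:mLp} is positive at $z=-\infty$, negative at $0$, positive at $\sqrt\nu$ and $2$, and negative at $3$. Its only root above $\sqrt\nu$ is therefore $z_c\in(2,3)$, and $m_{L'}^2>0$ exactly when $m<m_c$. In this range $z<3$, so $m_\theta^2>0$ as well.

For $z>3$ we use $R<z$ to obtain
\[
\frac{m_\theta^2}{m^2}=-\frac{z(z-3)}R<-(z-3).
\]
This lies below the bound $-9/4$ of \cite{BF} when $z\geq21/4$. The statement about the global minimum is proved in appendix A, and with it $(b)$.

It remains to find the supersymmetric vacua for $m>0$. The F-term equations are
\be
L'=0,\qquad LL^\dagger=-\frac{W}{mN_c}\,{\bf 1},\qquad \nu W=-mf^2y .
\ee
They are equivalent to $x=y$, $\theta=\pi$ and $\mu(y)=m$. Since $d\log\mu/dy=(\nu u-2)/2y$, the function $\mu(y)$ has its minimum $m_s$ at $\nu u=2$, and it diverges at both ends. Hence there are no solutions for $m<m_s$ and two for $m>m_s$.

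At $z=2$ we have $u>2$, so $R=(2u-1)/(u+1)>1$ and $R\mu>m_s$. Since $z_c>2$, it follows that $m_c>m_s$. This proves $(c)$. Note that for $m_s<m<m_c$ the non-supersymmetric minimum coexists with supersymmetric vacua.

The global statements refer to the domain of the effective theory. This domain ends at $y\sim1/\lambda$, where $V$ is exponentially larger than $V_*$, and at small $\det L$, where a quark becomes light and $V$ is at least of order $|h|^2|\Lambda|^4$. The latter is also much larger than $V_*\sim|\Lambda|^4(|\Lambda|/f)^{2-2\nu}$. In the limit $f\to\infty$ at fixed $\Lambda$, the minimum recedes to infinity and $V_*\to0$. We then recover the runaway of \cite{IS}.

\section{Concrete Examples}

\subsection{The $dP_1$ and $dP_2$ Quivers}

For the $dP_1$ quiver, $\nu=2/3$, and for the $dP_2$ quiver, $\nu=1/2$. The formulas of section three give the following values, which hold for every $M$. The energy and the two masses refer to $m=0$.
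\[
\begin{array}{c|cccc|ccc}
 & \xi/f^2 & V_*/f^2\mu_0^2 & m_y^2/\mu_0^2 & m_{L'}^2/\mu_0^2 & m_s/\kappa\mu_0 & m_s/\mu_0 & m_c/\mu_0\\ \hline
dP_1 & \sqrt{3/2}-1 & 2.34 & 5.09 & 1.56 & 0.356 & 1.23 & 1.77\\
dP_2 & \sqrt2-1 & 2.70 & 3.82 & 1.35 & 0.310 & 0.929 & 1.55
\end{array}
\]
In the $dP_1$ vacuum, $8\pi^2/g^2$ differs from its value on the quiver locus by $\mathrm{Re}\,\ell=-My_*$. The relative change is $\lambda y_*/3\approx0.07\,\lambda$, which confirms that the vacuum lies close to that locus.

\subsection{General Three Node Quivers}

The existence of the vacuum does not depend on $Q$ being a single arrow. Consider a cyclic quiver with $a$ arrows $Q$, $b$ arrows $\widetilde Q$ and $c>ab$ arrows $L_\alpha$. The anomaly free gauge group is $U(cM)\times U(bM)\times U(aM)$, and the first node has $N_f=abM<N_c$ flavors. Assume that the Yukawa coupling, viewed as a map $\mathbb C^c\to\mathbb C^a\otimes\mathbb C^b$, is onto, and let $\sigma>0$ be its smallest singular value.

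The quark mass matrix $\mathcal M$ is then a surjective linear function of the $L_\alpha$. The reduction of section 2.2 applies with $\det\mathcal M$ in place of $(\det h)^M\det L$, and with $f^2y=\sum_\alpha|L_\alpha|^2$. Setting $G=|\det\mathcal M|^{2/N_f}$, we have
\[
|\nabla\log\det\mathcal M|^2\geq\sigma^2\,\tr\,(\mathcal M^\dagger\mathcal M)^{-1}\geq\sigma^2N_f/G .
\]
For $m=0$ this yields
\be
V\geq C\,e^{\nu y}\left(\frac{\nu^2}{f^2}\,G^\nu+\frac{\sigma^2N_f}{N_c^2}\,G^{\nu-1}\right),\qquad C=N_c^2|\Lambda|^{6-2\nu}.
\ee
Since $0<\nu<1$, the bracket is bounded below by a positive constant and diverges as $G\to0$. On any sublevel set of $V$, therefore, $y$ is bounded and $G$ stays away from zero. Such sets are compact, as $\mathrm{Im}\,t$ is periodic.

D-flat points with $G\neq0$ exist. Indeed, $\det\mathcal M$ is a nonzero invariant of the nonabelian gauge group, and the abelian D-term is solved by the choice of $t$. Hence $V$ attains a strictly positive minimum, and none of these quivers has a runaway. For $a,b>1$ we have not determined the position of the minimum, which may be degenerate at this order.

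\subsection{Compact Models}

We now return to condition $(ii)$. Away from the supersymmetric point the potential has the form
\[
M_P^2V_0(\Phi)+V_1(\Phi,L,L',t)+O(M_P^{-2}),
\]
and $V_1$ reduces to \eqref{eq:V} at that point. Suppose that the Hessian of $V_0$ is nondegenerate and that $0<m<m_c$. At $M_P^{-2}=0$ the equations $\partial_\Phi V_0=0$ and $\partial_{y,\theta,L'}V_1=0$ have a block triangular Jacobian, and its diagonal blocks are invertible by $(b)$. By the implicit function theorem the vacuum persists at large finite $M_P$. Its spectrum tends to the union of the closed string spectrum and \eqref{eq:masses}, \eqref{eq:mLp}.

The size of the correction can be estimated as follows. The strongest dependence on $\Phi$ is through $\mu_0\sim M_se^{-1/\lambda}$. A bulk modulus of mass $m_\Phi$ is displaced by
\[
\delta\Phi\sim\frac{f^2}{\lambda M_P^2}\left(\frac{\mu_0^2}{m_\Phi^2}+\frac{\mu_0}{m_\Phi}\right),
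\]
and we need $\delta\Phi\ll\lambda$. If $\mathcal V\gg1$ is the volume of the IIB threefold in string units, then $\lambda M_P/f\sim\mathcal V^{1/2}$. The supersymmetry breaking vacuum is thus obtained in the window
\be\label{eq:window}
m<m_c,\qquad \mu_0\ll\mathcal V^{1/2}\,m_\Phi .
\ee
Since $m_c\sim\mu_0$, this window is open at large volume whenever $m_\Phi\gtrsim m$. A neutral modulus localized at the singularity has no volume suppression, and must be heavier than $\mu_0/\lambda$.

Consider the orientifolds of \cite{DDF}. They contain a pair of del Pezzo surfaces exchanged by the involution, each embedded with rank one. There are two local K\"ahler moduli, called $N^1$ and $T_2$ in that paper, whose axions shift with the D7 and D5 charges of the fractional branes. These are the fields $t^i$ of section 2.2, so no neutral local K\"ahler modulus is left. The Freed-Witten condition removes precisely these two fields from the flux superpotential. The equations $\partial_{N^1}K=\partial_{T_2}K=0$ solved there state that the FI terms vanish. When $L\neq0$ they are replaced by \eqref{eq:D}.

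Suppose first that the remaining moduli are fixed in the IIB frame, as in \cite{KKLT}. The quintic model of \cite{DDF} has one neutral K\"ahler modulus $T$. It is associated to the hyperplane class, which is trivial on both del Pezzo surfaces, so a term $e^{-aT}$ in the superpotential is gauge invariant. If this term is generated, the vacuum of \cite{KKLT} has a positive Hessian, $m_T\gg m$ and $m\propto|W_0|$, where $W_0$ is the flux superpotential. At fixed $g_s$, the scale $\mu_0$ depends on $W_0$ only through powers of $T\sim\log(1/|W_0|)$. Hence \eqref{eq:window} holds for an interval of small $|W_0|$. Subject to the usual two assumptions of that construction, namely the nonperturbative term and a flux giving such a $W_0$, the quiver breaks supersymmetry in a vacuum with no tachyon and no flat direction in the fields $T,y,\theta,L'$.

The IIA flux vacua considered in \cite{DDF} behave differently. The Romans mass and the NS-NS flux are limited by tadpole cancellation, and weak coupling is reached by increasing the four-form flux while they are held fixed. Let $\mathcal V_A$ be the volume of the IIA threefold and $D$ the four dimensional dilaton. In the supersymmetric vacua the complex structure is independent of the four-form flux, and $e^{-D}$ and the total flux superpotential $W_{\rm flux}$ are both proportional to $\mathcal V_A$ \cite{DGKT}. The K\"ahler potential is $4D-\log\mathcal V_A$ up to a constant, and $M_s\propto e^DM_P$ \cite{GL}. At fixed complex structure we also have $g^{-2}\propto e^{-D}$. Therefore
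\be
\frac{m^2}{M_s^2}\propto\frac{e^{2D}|W_{\rm flux}|^2}{\mathcal V_A}\propto\frac1{\mathcal V_A}\propto g^2 .
\ee
The gravitino mass is a power of the gauge coupling, whereas $\mu_0$ and $\Lambda_L$ are exponentially small. At large flux the first condition in \eqref{eq:window} fails. In fact the AdS radius is then shorter than the confinement length of the quiver.

Consequently the hierarchy envisaged in \cite{DDF}, with the flux scale far above the gauge theory scale, does not lead to the supersymmetry breaking vacuum. That vacuum requires a background with $m<m_c$. The scaling argument does not exclude isolated IIA vacua at moderate flux.

\appendix
\section{Complements on the global minimum}

We show that the critical point \eqref{eq:branch} is the global minimum of \eqref{eq:U} when $0<m<m_s/\kappa$. By \eqref{eq:AMGM} it is then the global minimum of $V$.

The term linear in $p$ is bounded in absolute value by $p^2/2+2m^2(3-\nu u)^2/\nu^2$. Hence
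\[
U\geq\tfrac12\mu_0^2\,e^{\nu y}(x^\nu+x^{\nu-1})-\frac{2m^2}{\nu^2}(3-\nu u)^2-m^2\left(2y+\frac{y^2}2\right).
\]
Since $x^\nu+x^{\nu-1}\geq1$, the right hand side diverges as $y\to\infty$, and also as $x\to0$ at bounded $y$. So $U$ attains its minimum. Minimality in $\theta$ implies $(3-\nu u)\cos\theta\geq0$ at that point.

Suppose that the minimum has $x<y$. Then $x\partial_xU=0$ and $\partial_yU-x\partial_xU=0$, that is,
\be\label{eq:interior}
p\left(\nu-\frac{1-\nu}x\right)=m(3-\nu u)\cos\theta,\qquad \frac{p^2}x+2mp\cos\theta=m^2(2+y).
\ee
The first equation gives $\nu x\geq1-\nu$. Set
\[
d=\nu(y-x)>0,\qquad k=\frac p{mx}=\frac{\mu(x)}m\,e^{d/2}.
\]
Since $\mu(x)\geq m_s>\kappa m$, we have $k-1>(\kappa-1)e^{d/2}$, and therefore
\be\label{eq:lower}
(1-\nu)(k-1)^2>2e^d>2+d .
\ee
In particular $k^2-2k-1>0$. The second equation in \eqref{eq:interior} reads
\[
\nu x\,(k^2+2k\cos\theta-1)=2\nu+d .
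\]
Using $\cos\theta\geq-1$ and $\nu x\geq1-\nu$, we obtain $(1-\nu)(k-1)^2\leq2+d$. This contradicts \eqref{eq:lower}, so the minimum lies on $x=y$.

On this boundary the optimal phase is $\theta=0$ for $\nu u<3$ and $\theta=\pi$ for $\nu u>3$. In the first range, \eqref{eq:factor} and \eqref{eq:mono} show that $U$ decreases up to the solution of \eqref{eq:branch} and increases beyond it. This solution has $\nu u<2$, because $m<m_s$. In the second range $\mu>m$ and $R>0$, so $U$ increases by \eqref{eq:factor}. The solution of \eqref{eq:branch} with $\theta=0$ is therefore the unique global minimum.

\end{document}
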